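# Rigorous scaling of the critical disorder in long-range coupled ion-trap qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the random transverse-field Ising chain with couplings $J_{\max}/r^\alpha$ that describes trapped-ion localization experiments. Numerics on this model suggested that the critical disorder $W_c$, read off from the memory of an initial product state in a fixed time window, grows without bound with the system size $N$ whenever $\alpha<1$. We prove that it does so if and only if $\alpha\le 1/2$. In that range all single-site memory is lost as $N\to\infty$ at every disorder strength, also at infinite time. For thresholds near the localized end of the crossover we obtain the exact scaling, $W_c\asymp N^{1-2\alpha}$ for $\alpha<1/2$ and $W_c\asymp\ln N$ for $\alpha=1/2$, together with stronger lower bounds at infinite time. The key step is a proof, uniform in $N$, that Fermi's golden rule governs the onset of relaxation in the interacting system. The results hold for the Néel state at zero mean field, and for random product states at any mean field.

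## I. Introduction

A chain of trapped ions realizes a spin Hamiltonian with programmable random fields and an adjustable interaction range. Smith *et al.* [1] used ten ions to observe the survival of an initial spin pattern, a signature of many-body localization (MBL). Wu and Das Sarma [2] reproduced the measurements by exact diagonalization. They defined an effective critical disorder $W_c$ by thresholding the memory left in the window $J_{\max}t\in[100,110]$. For $N\le12$ and $\alpha<1$ they found $W_c$ growing with no sign of convergence, and they suggested that localization is absent there. With the Kac-normalized couplings used in Ref. [3], a transition at finite disorder appeared to survive.

Further understanding has come from resonance counting [4,5] and small-system numerics [6,7]. The most detailed work on this model is by Maksymov and Burin [8]. They argue that at infinite time $W_c\propto N^{4/3-\alpha}\ln N$ for $0<\alpha\le1$, and that $W_c$ diverges for all $\alpha<3/2$. These arguments are not proofs, and the mathematical work on MBL in Refs. [9–11] treats short-range chains. The exponent $\alpha=1/2$ is known to separate dynamical regimes of clean long-range chains [12]. We know of no theorem on the growth of $W_c$ in the disordered ion chain for any $\alpha>0$.

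In this paper we determine exactly when the critical disorder of Ref. [2] diverges, and how fast. We first prove three bounds on memory retention that hold for arbitrary Ising couplings. We then apply them to the power-law chain. No assumption about ergodicity, level statistics or the convergence of perturbation theory is made.

## II. Memory of Trapped-Ion Qubits

Writing $X_j,Y_j,Z_j$ for the Pauli matrices, we consider

$$H=\sum_{j<k}J_{jk}X_jX_k+\frac12\sum_j h_jZ_j .\tag{1}$$

The $h_j$ are independent and uniform on $[B-W,B+W]$. In this section $J$ is any real symmetric matrix with zero diagonal and $|J_{jk}|\le J_{\max}$. We set

$$g_i^2=\sum_jJ_{ij}^2,\qquad g=\max_i g_i,\qquad \kappa=\max_i\sum_j|J_{ij}|^3 .$$

The system starts in a product state $|s\rangle$ with $Z_j|s\rangle=s_j|s\rangle$. The memory at site $i$ is $C_i(t)=\mathbb E\,s_i\langle s|Z_i(t)|s\rangle$, and the normalized Hamming distance is $\mathcal D(t)=\frac1{2N}\sum_i[1-C_i(t)]$. Unless stated otherwise, we use one of two protocols:

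1. $B=0$ and $s$ is fixed, for example the Néel state.
2. $B$ is arbitrary and $s$ is uniformly random.

Conjugation by $X_j$ reverses $s_j$ and $h_j$ and preserves the Ising term. For $B=0$ the disorder average therefore does not depend on $s$. Hence, in both protocols,

$$C_i(t)=\langle Z_i,e^{t\mathcal L}Z_i\rangle=\int\cos(\omega t)\,d\mu_i(\omega).\tag{2}$$

Here $\langle O,O'\rangle=\mathbb E\,2^{-N}\mathrm{Tr}\,O^\dagger O'$, the generator $\mathcal L=i[H,\cdot\,]$ is anti-self-adjoint, and $\mu_i$ is a probability measure. We split $\mathcal L=\mathcal L_0+\mathcal L_1$ into its field and Ising parts.

For a window $[t_1,t_2]\subset[0,\infty)$ with length $T>0$ and midpoint $\bar t$, the memory loss is

$$\ell_i=1-\frac1T\int_{t_1}^{t_2}C_i(t)\,dt .$$

By $T=\infty$ we mean the infinite-time average at fixed $N$. Let $\ell$ denote either one $\ell_i$ or their site average, which is twice the steady-state Hamming distance. For $0<\theta<1$ we define

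$$W_c(\theta)=\sup\{W>0:\ \ell\ge\theta\},\qquad \sup\emptyset=0 .\tag{3}$$

The halfway criterion of Ref. [2] is $\theta=1/2$.

Our first bound says that the averaged memory loss never exceeds its golden-rule value.

**Theorem 1.** *For all $N$, $W>0$ and $t\ge0$,*

$$1-C_i(t)\le \frac{2\pi g_i^2\,t}{W}.\tag{4}$$

*For a fixed $s$ and arbitrary $B$, the same bound holds with $g_i^2$ replaced by $(\sum_j|J_{ij}|)^2$.*

*Proof.* The argument is an operator version of the trace formula for the Zakharov–Shabat problem [13]. Fix $s$ and all fields except $h_i$. Put $x=s_ih_i$, $F=\sum_jJ_{ij}X_j$ and $P=(1-s_iZ_i)/2$. Up to a constant, $H=H'+X_iF-xP$, where $H'$ does not act on site $i$. Define

$$z(x)=\langle s|e^{itH'}e^{-it(H'+X_iF-xP)}|s\rangle .$$

This function is entire, and $|z|\le1$ for $\mathrm{Im}\,x\ge0$. For real $x$, the probability that spin $i$ has flipped is at most $1-|z|^2\le2(1-\mathrm{Re}\,z)$.

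The function $1-\mathrm{Re}\,z$ is bounded, nonnegative and harmonic in the upper half plane. The Poisson formula and monotone convergence give

$$\int_{\mathbb R}[1-\mathrm{Re}\,z(x)]\,dx=\pi\lim_{y\to\infty}y\,[1-\mathrm{Re}\,z(iy)].$$

Expand $z(iy)$ in a Dyson series in $X_iF$. Odd orders vanish, and order $2n$ is bounded by $(\|F\|_{\rm op}^2t/y)^n/n!$. With $F(u)=e^{iuH'}Fe^{-iuH'}$,

$$1-z(iy)=\int_0^t\!du\int_0^u\!du'\,e^{-y(u-u')}\langle s|F(u)F(u')|s\rangle+O(y^{-2}).$$

The limit above is therefore $\int_0^t\langle s|F(u)^2|s\rangle\,du$. The density of $x$ is at most $1/(2W)$, and $1-C_i$ is twice the mean flip probability, so

$$1-C_i(t)\le\frac{2\pi}{W}\int_0^t\mathbb E\langle s|F(u)^2|s\rangle\,du .$$

Averaged over $s$, the integrand equals $2^{-N}\mathrm{Tr}F^2=g_i^2$. For fixed $s$ it is at most $(\sum_j|J_{ij}|)^2$. ∎

Our main technical result is the converse, with the same constant.

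**Theorem 2.** *For every $\delta\in(0,1)$ there is $\varepsilon\in(0,1)$, depending only on $\delta$, such that the condition*

$$\max\Big\{\frac{|B|}{W},\ \frac1{Wt},\ \frac{g^2t}{W},\ \frac{\kappa t}{g^2}\Big\}\le\varepsilon\tag{5}$$

*implies*

$$1-C_i(t)\ge\frac{2\pi t}{W}\,(g_i^2-\delta g^2).\tag{6}$$

Condition (5) allows $gt$ to be arbitrarily large, so Eq. (6) does not follow from a short-time expansion. The proof is in Appendix B.

A loss at one time forces a loss in every sufficiently long window, however late. Indeed, Eq. (2) gives

$$\ell_i\ge\int\Big(1-\Big|\frac{\sin(\omega T/2)}{\omega T/2}\Big|\Big)d\mu_i\ \ge\ c_0\,[1-C_i(t)]\qquad(0\le t\le T)\tag{7}$$

with a universal $c_0>0$. The second step holds because the integrand is at least a constant times $\min(1,\omega^2T^2)$. Equation (7) also holds for $T=\infty$, where $\ell_i=\mu_i(\{\omega\neq0\})$.

The third bound shows when the memory disappears completely.

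**Theorem 3.** *Let $\Lambda=W+|B|+J_{\max}+1/T$. There is a universal $K$ such that, for every window including $T=\infty$,*

$$|1-\ell_i|\le K\sqrt{\Lambda/g_i}.\tag{8}$$

*Proof.* We may assume $\Lambda\le g_i$. We show that $Z_i$ is nearly a time derivative. With $F$ as above, set

$$L=\sqrt{\Lambda g_i}\ge J_{\max},\qquad q(x)=-\frac{x}{2(x^2+L^2)},\qquad O=Y_i\,q(F).$$

Since $F$ commutes with the Ising term,

$$R:=Z_i-\mathcal LO=Z_i\frac{L^2}{F^2+L^2}-h_iX_i\,q(F)+\sum_{j\ne i}h_jY_iY_j\,q_j .$$

Here $q_j=\frac12[q(F_j+J_{ij})-q(F_j-J_{ij})]$ and $F_j=F-J_{ij}X_j$. All terms on the right are mutually orthogonal. The mean value theorem gives $|q_j|\lesssim|J_{ij}|/(F^2+L^2)$.

Under the normalized trace, $F$ is a weighted sum of independent signs. By the Berry–Esseen inequality, its distribution function is within $\sum_j|J_{ij}|^3/g_i^3\le J_{\max}/g_i$ of that of a Gaussian with variance $g_i^2$. Every interval of length $L$ thus has probability at most $3L/g_i$. Summing over such intervals gives

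$$\|R\|^2\lesssim\frac{L}{g_i}+\frac{\Lambda^2}{Lg_i}+\frac{\Lambda^2g_i}{L^3}\lesssim\sqrt{\Lambda/g_i}.$$

Let $\mathcal A$ be the average of $e^{t\mathcal L}$ over the window. Both $\|\mathcal A\mathcal LO\|$ and $\|\mathcal A^\dagger\mathcal LO\|$ are at most $2\|O\|/T\le1/(2LT)\le\sqrt{\Lambda/g_i}$. The claim follows from

$$1-\ell_i=\langle Z_i,\mathcal A\mathcal LO\rangle+\langle \mathcal A^\dagger\mathcal LO,R\rangle+\langle R,\mathcal AR\rangle .\qquad∎$$

## III. Varying the Interaction Range

We now take $J_{jk}=J_{\max}/|j-k|^\alpha$, with $\alpha\ge0$ and $B$ fixed. Then $g^2/2\le g_i^2\le g^2$ at every site, and

$$\frac{g^2}{J_{\max}^2}\ \begin{cases}\asymp N^{1-2\alpha},&\alpha<1/2,\\ \asymp\ln N,&\alpha=1/2,\\ \le2\zeta(2\alpha),&\alpha>1/2.\end{cases}$$

The symbols $\asymp$ and $\gtrsim$ denote bounds for large $N$ up to factors independent of $N$.

**Theorem 4.** *There is a universal $\theta_0>0$ such that the following hold.*

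*(a) Fix a finite window and any $\theta\in(0,1)$. If $\alpha>1/2$, then $W_c(\theta)\le4\pi\zeta(2\alpha)J_{\max}^2\bar t/\theta$ for all $N$. If $\alpha\le1/2$, then $\ell\to1$ as $N\to\infty$ at every fixed $W$, and $W_c(\theta)\gtrsim g\to\infty$. The statements for $\alpha\le1/2$ also hold for $T=\infty$.*

*(b) For a fixed finite window and $\theta\le\theta_0$,*

$$W_c(\theta)\asymp\begin{cases}N^{1-2\alpha},&\alpha<1/2,\\ \ln N,&\alpha=1/2.\end{cases}\tag{9}$$

*If $0<\alpha\le1/2$ and $t_1>0$, the upper and lower limits of $\theta W_c(\theta)/(2\pi g_i^2\bar t)$ as $N\to\infty$ both tend to $1$ as $\theta\to0$. For the Hamming distance, $g_i^2$ is replaced by its site average.*

*(c) For $T=\infty$ and $\theta\le\theta_0$,*

$$W_c(\theta)\gtrsim\frac{g^4}{\kappa}\asymp\begin{cases}N^{1-\alpha},&\alpha<1/3,\\ N^{2/3}/\ln N,&\alpha=1/3,\\ N^{2-4\alpha},&1/3<\alpha<1/2,\\ \ln^2N,&\alpha=1/2.\end{cases}\tag{10}$$

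*(d) For $\alpha=0$ the bound (10) is sharp: $W_c(\theta)\le28NJ_{\max}/\theta$ for every window, including $T=\infty$.*

*Proof.* Theorem 1 gives $W_c\le2\pi g^2\bar t/\theta$. Together with Theorem 3, this proves (a) and the upper bounds in Eq. (9).

For the lower bounds, apply Theorem 2 with $\delta=1/4$ and choose

$$t=\min(T,\varepsilon g^2/\kappa),\qquad W=g^2t/\varepsilon .$$

Since $\kappa\le J_{\max}g^2$, the time $t$ is bounded away from zero. Since $g\to\infty$, condition (5) holds for large $N$. Equations (6) and (7) then give $\ell_i\ge\theta_0:=\pi c_0\varepsilon/2$ at every site. Hence

$$W_c(\theta)\ge\min\big(g^2T/\varepsilon,\ g^4/\kappa\big)\qquad(\theta\le\theta_0),$$

which proves Eqs. (9) and (10).

For $0<\alpha\le1/2$ we have $\kappa/g^2\to0$. Fix $\delta<1/3$ and take $W=(1-2\delta)2\pi g_i^2\bar t/\theta$. For small $\theta$ and large $N$, condition (5) holds throughout the window, so $\ell\ge\theta$. Theorem 1 supplies the matching upper bound. Since $\delta$ is arbitrary, this completes (b).

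For (d) we use conserved charges of the known Richardson–Gaudin type [14]; see Ref. [15] for that family of models in the context of MBL. Let

$$I_i=Z_i+2J_{\max}\sum_{j\ne i}\frac{h_iX_iX_j+h_j(Y_iY_j+Z_iZ_j)}{h_i^2-h_j^2}.$$

At $\alpha=0$ the Ising term is a function of $\sum_kX_k$, so it commutes with $I_i-Z_i$. Using $\mathcal L_0X_j=-h_jY_j$ and $\mathcal L_0Y_j=h_jX_j$, we find

$$\mathcal L_0I_i=-2J_{\max}\sum_{j\ne i}Y_iX_j=-\mathcal L_1Z_i .$$

Thus $I_i$ is conserved. In each realization, the normalized Hilbert–Schmidt norm of $Z_i(t)-Z_i$ is therefore at most twice that of $I_i-Z_i$. The density of $|h_j|$ is at most $1/W$, so for all $t$

$$1-C_i(t)\le2\sum_{j\ne i}\mathbb E\min\Big(1,\frac{12J_{\max}^2}{(|h_i|-|h_j|)^2}\Big)\le\frac{28NJ_{\max}}{W}.\qquad∎$$

For $\alpha\le1/2$, part (a) proves in our protocols the absence of localization suggested in Ref. [2]. It also constrains the eigenstates. In any eigenbasis, $\mathbb E\,2^{-N}\sum_n\langle n|Z_i|n\rangle^2\le\mu_i(\{0\})\to0$.

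For $1/2<\alpha<1$, the fixed-window critical disorder instead stays bounded. Our bound is thousands of $J_{\max}$ for the window of Ref. [2], so it is compatible with the growth seen at $N\le12$. It rules out extrapolating that growth to large $N$.

The infinite-time estimate of Ref. [8] is consistent with Eq. (10). Theorem 1 shows that it cannot be observed before a time of order $J_{\max}N^{4/3-\alpha}\ln N/g^2$, which diverges with $N$.

## IV. Conclusion

We have proved that the golden-rule rate $2\pi g_i^2/W$ bounds the memory loss of the disordered Ising model at all times, and that it is attained at the onset of relaxation under condition (5). It follows that the fixed-window critical disorder diverges exactly for $\alpha\le1/2$, with the scaling (9). In this range localization is absent at every fixed disorder strength. Theorems 1–3 do not use the power-law form, so they also apply to measured coupling matrices and to two-dimensional ion crystals.

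Three questions remain open:

- We have not decided whether the infinite-time $W_c$ diverges for $\alpha>1/2$, as Refs. [5,8] predict up to $\alpha=3/2$.
- The exact exponent is established for $\theta\le\theta_0$, a small constant. At $\theta=1/2$ we obtain only $g\lesssim W_c\lesssim g^2\bar t$.
- For the Néel state at $B\neq0$, the choice made in Refs. [1,2], we have only the second statement of Theorem 1. It bounds the fixed-window $W_c$ uniformly in $N$ for $\alpha>1$, which includes the experimental value $1.13$.

## Appendix A: Consequences for the Kac prescription

The Kac prescription divides the couplings by $\mathcal N=(N-1)^{-1}\sum_{j<k}|j-k|^{-\alpha}$. This factor is of order $N^{1-\alpha}$ for $\alpha<1$ and $\ln N$ for $\alpha=1$. The rescaled $g^2$ therefore vanishes as $N\to\infty$ for every $\alpha\le1$.

Theorem 1 then gives $W_c(\theta)\to0$ in any fixed window. In our protocols, a nonzero Kac threshold such as that found in Ref. [2] is thus a finite-size effect. The normalization slows the dynamics until memory survives the window at every $W>0$.

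## Appendix B: Proof of the golden-rule lower bound

We treat the random fields as coordinates of a Hilbert space and follow the spreading of $Z_i(t)$ to new sites. The difficulty is to control how much weight flows back. We do so with the Kato–Putnam positive-commutator method [16], using the Hilbert transform in the variables $h_k$. The decomposition by the number of sites involved is familiar from interacting particle systems [17].

Choose units with $W=1$, and put $\gamma=g^2t$ and $\eta=\delta/4$. Take $\varepsilon\le\eta$. Condition (5) then gives

$$|B|\le\eta,\qquad t\ge1/\varepsilon,\qquad\gamma\le\varepsilon,\qquad \kappa t\le\varepsilon g^2,\qquad g\le\sqrt{\varepsilon\gamma}.$$

Below, $\lesssim$ hides a constant depending only on $\delta$. The symbol $\lesssim_m$ hides a factor $Km^K$, with $K$ depending only on $\delta$.

Write $\psi(u)=e^{u\mathcal L}Z_i$ and $\Delta(u)=\psi(u)-Z_i$. Then $\|\psi\|=1$, and Theorem 1 gives

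$$\|\Delta(u)\|^2=2[1-C_i(u)]\le4\pi\gamma\qquad(0\le u\le t).\tag{B1}$$

### 1. Decomposition by occupied sites

The Hilbert space is the tensor product over sites of $L^2([B-1,B+1],dh/2)\otimes\mathrm{span}\{1,X,Y,Z\}$. On each site we call the constant unit vector $|1\rangle$ *empty*, and its orthogonal complement *occupied*. Let $\phi_S$ be the component of $\phi$ whose set of occupied sites is exactly $S$.

Define the single-site contractions

$$r=\tfrac i2[Z,\cdot\,],\qquad a=\tfrac i2[X,\cdot\,],\qquad c=|X\rangle\langle1|,\qquad\beta=\tfrac12\{X,\cdot\,\}-c-c^\dagger ,$$

where $|X\rangle$ is constant in $h$. The operators $hr$, $a$, $\beta$ and their adjoints annihilate $|1\rangle$, so they preserve $S$.

With $b=\frac12\{X,\cdot\,\}$ one has $i[X_jX_k,\cdot\,]=2(a_jb_k+b_ja_k)$. Setting $w_k=2\sum_jJ_{jk}a_j$, we obtain

$$\mathcal L_0=\sum_kh_kr_k,\qquad\mathcal L_1=A-A^\dagger+V,\qquad A=\sum_kc_kw_k,\qquad V=\sum_k\beta_kw_k .$$

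The operator $A$ adds one occupied site, while $\mathcal L_0$ and $V$ preserve $S$. Put

$$e_{kS}=\sum_{j\in S}|J_{jk}|,\qquad E_S=\sum_{k\in S}e_{kS},\qquad v_S=\frac1{1+tE_S}.$$

On the sector $S$ we have $\|w_k\|\le2e_{kS}$ and $\|V\|\le2E_S$.

Minkowski's inequality gives $\sum_ke_{kS}^2\le|S|^2g^2$ and $\sum_ke_{kS}^3\le|S|^3\kappa$. For $k\notin S$ we have $E_{S\cup k}=E_S+2e_{kS}$, so $v_S/v_{S\cup k}\le1+2te_{kS}$. For $|S|\le m$ it follows that

$$\sum_{k\notin S}\frac{e_{kS}^2}{v_{S\cup k}}\le\frac{3m^3g^2}{v_S}.\tag{B2}$$

Each target sector of $A$ receives at most $m+1$ contributions from sectors with $|S|\le m$. Hence, for $\phi$ supported on those sectors,

$$\|A\phi\|+\|A^\dagger\phi\|\lesssim_m g\|\phi\|.\tag{B3}$$

To stay away from the edges of the field distribution, let $\lambda_m=1-\eta-\eta/m$ and $d_m=(\lambda_{m+1}-\lambda_m)/3$. Let $Q(\lambda)$ be the projector that, on every site, multiplies the $X,Y,Z$ components by $\mathbf 1(|h|\le\lambda)$ and leaves the identity component unchanged. It preserves $S$ and commutes with $\mathcal L_0$ and with each $a_j$.

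For a real profile $f(h)$, let $D_k^f$ be the pair of partial inner products with $|fX\rangle$ and $|fY\rangle$ on site $k$. Let $\mathcal F_m$ be the set of real $f$ supported in $[-\lambda_m,\lambda_m]$ with Sobolev norm $\|f\|_{H^1(\mathbb R)}\le1$. These satisfy $|f|\le1$. Define

$$\Phi_m=\sup_{f\in\mathcal F_m}\int_0^t\sum_{|S|\le m}v_S\sum_{k\in S}\big\|D_k^fQ(\lambda_m)\psi_S(u)\big\|^2du .\tag{B4}$$

Trivially $\Phi_m\le mt$. We will show that $\Phi_3\lesssim\gamma$.

### 2. Adding one site

**Lemma 1.** *Let $\phi(u)$ be continuously differentiable, supported on $|S|\le m$, and in the range of $Q(\lambda_m+d_m)$. Put $\|\phi\|_*^2=\sum_S\|\phi_S\|^2/v_S^2$. Then*

$$\Big|\int_0^t\langle\psi,A\phi\rangle du\Big|\lesssim_m\big(\sqrt{\gamma\Phi_{m+1}}+\gamma+g\big)\sup_u\|\phi\|_*+g\int_0^t\|\dot\phi-\mathcal L_0\phi\|\,du .$$

*Proof.* Let $\tilde\chi$ be the even piecewise linear cutoff equal to $1$ for $|h|\le\lambda_m+2d_m$ and to $0$ for $|h|\ge\lambda_{m+1}$. Its $H^1$ norm is $\lesssim_m1$. Split $c=|\tilde\chi X\rangle\langle1|+|(1-\tilde\chi)X\rangle\langle1|$, and correspondingly $A=A_{\rm in}+A_{\rm out}$.

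The vector $w_k\phi_S$ is in the range of $Q(\lambda_{m+1})$, so

$$|\langle\psi,A_{\rm in}\phi\rangle|\le\sum_S\sum_{k\notin S}\big\|D_k^{\tilde\chi}Q(\lambda_{m+1})\psi_{S\cup k}\big\|\;2e_{kS}\|\phi_S\| .$$

Apply Cauchy–Schwarz in $(u,S,k)$ with weight $v_{S\cup k}$, and use Eq. (B2). The time integral is $\lesssim_m\sqrt{\gamma\Phi_{m+1}}\,\sup_u\|\phi\|_*$.

The part $A_{\rm out}$ is nonresonant, and we remove it by a Schrieffer–Wolff step. Since $[r,[r,a]]=-a$ and $[r,[r,c]]=-c$, we can write $a=a^++a^-$ and $c=c^++c^-$. The four parts are contractions with $[r,a^\pm]=\pm ia^\pm$ and $[r,c^\pm]=\pm ic^\pm$. Set

$$\Theta=2\sum_{j\ne k}J_{jk}\sum_{p,q=\pm}\frac{\mathbf 1(|h_j|\le\lambda_m+d_m)\,[1-\tilde\chi(h_k)]}{i(ph_j+qh_k)}\;a_j^pc_k^q .$$

Then $[\mathcal L_0,\Theta]\phi=A_{\rm out}\phi$. Every denominator that occurs has modulus at least $d_m$. The block of $\Theta$ from $S$ to $S\cup k$ therefore has norm $\lesssim_m e_{kS}$, and $\Theta$ has norm $\lesssim_m g$ on $|S|\le m$.

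Using $E_S\le1/(tv_S)$ and $e_{kS}\le mg$, we also get

$$\|V\Theta\phi\|^2\lesssim_m\sum_{S,k}(E_S+2e_{kS})^2e_{kS}^2\|\phi_S\|^2\lesssim_m\Big(\frac{g^2}{t^2}+g^4\Big)\|\phi\|_*^2 .$$

With Eq. (B3) this yields $\|\mathcal L_1\Theta\phi\|\lesssim_m(g/t+g^2)\|\phi\|_*$. The lemma follows by integrating the identity

$$\langle\psi,A_{\rm out}\phi\rangle=-\frac{d}{du}\langle\psi,\Theta\phi\rangle-\langle\psi,\mathcal L_1\Theta\phi\rangle+\langle\psi,\Theta(\dot\phi-\mathcal L_0\phi)\rangle .\qquad∎$$

### 3. Bounding the backflow

**Lemma 2.** $\Phi_3\lesssim\gamma$.

*Proof.* Fix $m$ and $f\in\mathcal F_m$. The Hilbert transform

$$\mathsf H\varphi(h)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\varphi(h')}{h-h'}\,dh'$$

is anti-self-adjoint, and it is an isometry of both $L^2(\mathbb R)$ and $H^1(\mathbb R)$. It satisfies $[h,\mathsf H]\varphi=\frac1\pi\int\varphi\,dh$ for compactly supported $\varphi$.

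Let $G_k$ act on site $k$ by $G_k\varphi=f\,\mathsf H(f\,r\varphi)$. This is a self-adjoint contraction that preserves $S$. Since $-r^2$ projects onto $\mathrm{span}\{X,Y\}$,

$$[G_k,\mathcal L_0]=\tfrac2\pi(D_k^f)^\dagger D_k^f .\tag{B5}$$

Let $\chi$ be the even piecewise linear cutoff equal to $1$ for $|h|\le\lambda_m$ and to $0$ for $|h|\ge\lambda_m+d_m$. Let $M_j$ multiply the $X,Y,Z$ components on site $j$ by $\chi(h_j)$ and fix the identity component. Define $G=0$ on sectors with $|S|>m$, and otherwise

$$G\phi_S=v_S\sum_{l\in S}G_l\prod_{j\in S\setminus l}M_j\;\phi_S .$$

Then $G$ is self-adjoint, its norm on the sector $S$ is at most $mv_S$, and $GZ_i=0$.

Each $M_j$ commutes with $\mathcal L_0$. By Eq. (B5), the integrand in Eq. (B4) is therefore at most $\frac\pi2\langle\psi,[G,\mathcal L_0]\psi\rangle$. The equation of motion gives

$$\langle\psi,[G,\mathcal L_0]\psi\rangle=\frac d{du}\langle\psi,G\psi\rangle-2\,\mathrm{Re}\big[\langle\psi,GV\psi\rangle+\langle\psi,GA\psi\rangle-\langle\psi,AG\psi\rangle\big].$$

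We bound the time integrals of the four terms.

*(i) The derivative.* By Eq. (B1), $|\langle\psi,G\psi\rangle|=|\langle\Delta,G\Delta\rangle|\lesssim_m\gamma$.

*(ii) The term $GV$.* We have $VZ_i=0$, and $\|GV\|\le2m/t$ because $v_SE_S\le1/t$. The integral is at most $2m\sup_u\|\Delta\|^2\lesssim_m\gamma$.

*(iii) The term $GA$.* The operator $A$ places $|X\rangle$ on a new site $k$. The summand $l=k$ of $G$ turns it into $-|f_1Y\rangle$, where $f_1=f\cdot(\mathsf Hf)$. Every other summand turns it into $|\chi X\rangle$. In both cases the result lies in the range of $Q=Q(\lambda_{m+1})$. Thus

$$|\langle\psi,GA\psi\rangle|\le\sum_{|S|<m}\sum_{k\notin S}v_{S\cup k}\big(\|D_k^{f_1}Q\psi_{S\cup k}\|+m\|D_k^{\chi}Q\psi_{S\cup k}\|\big)\,2e_{kS}\|\psi_S\| .$$

Both profiles are supported in $[-\lambda_{m+1},\lambda_{m+1}]$, with $\|f_1\|_{H^1}\le2$ and $\|\chi\|_{H^1}\lesssim_m1$. By Cauchy–Schwarz, the integral is $\lesssim_m\sqrt{\gamma\Phi_{m+1}}$.

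*(iv) The term $AG$.* Apply Lemma 1 to $\phi=G\psi=G\Delta$. Here $\|\phi\|_*\lesssim_m\sqrt\gamma$ and

$$\dot\phi-\mathcal L_0\phi=[G,\mathcal L_0]\psi+G\mathcal L_1\psi .$$

Equation (B5) and Cauchy–Schwarz give $\int_0^t\|[G,\mathcal L_0]\psi\|\,du\lesssim_m\sqrt{t\Phi_{m+1}}$. Equation (B3) and the bounds in (ii) give $\|G\mathcal L_1\psi\|\lesssim_m g+\sqrt\gamma/t$. Since $g\le\sqrt\gamma\le1$, the integral is $\lesssim_m\gamma+\sqrt{\gamma\Phi_{m+1}}$.

Taking the supremum over $f$, we obtain for every $m$

$$\Phi_m\le Km^K\big(\gamma+\sqrt{\gamma\Phi_{m+1}}\big).$$

Put $y_m=\max(1,\Phi_m/\gamma)$, so that $y_m\le2Km^K\sqrt{y_{m+1}}$. Iterating $n$ times,

$$\ln y_3\le\sum_{p=0}^{n-1}2^{-p}\ln\!\big[2K(p+3)^K\big]+2^{-n}\ln y_{n+3}.$$

The last term vanishes as $n\to\infty$, because $\Phi_m\le mt$. The series converges to a constant depending only on $\delta$. ∎

### 4. Completing the proof of Theorem 2

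We test $\psi(t)$ against the first-order term of its Dyson series. Let $\mathcal J$ be the set of $j\ne i$ with $t|J_{ij}|\le\sqrt\varepsilon$. The remaining bonds satisfy

$$\sum_{j\notin\mathcal J}J_{ij}^2\le \kappa t/\sqrt\varepsilon\le\sqrt\varepsilon\,g^2 .\tag{B6}$$

Define

$$\xi=2Q(\lambda_2)\sum_{j\in\mathcal J}J_{ij}Y_iX_j,\qquad O=\int_0^te^{u\mathcal L_0}\xi\,du,\qquad\phi(u)=e^{(u-t)\mathcal L_0}O .$$

The vector $\xi$ is the image of $\mathcal L_1Z_i$ under an orthogonal projector commuting with $\mathcal L_0$. Also $\phi(u)\perp Z_i$. Integrating $\frac d{du}\langle\phi,\psi\rangle=\langle\phi,\mathcal L_1\psi\rangle$ therefore gives

$$\langle O,\Delta(t)\rangle=\|O\|^2-\int_0^t\big[\langle A\phi,\psi\rangle-\langle A^\dagger\phi,\Delta\rangle+\langle V\phi,\Delta\rangle\big]du .\tag{B7}$$

We claim that each of the three integrals is $\lesssim\sqrt{\varepsilon\gamma}\,\|O\|$.

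For the first, $\dot\phi=\mathcal L_0\phi$ and $\|\phi\|_*\le3\|O\|$. Lemma 1 with $m=2$ and Lemma 2 bound it by a constant times $(\gamma+g)\|O\|$.

For the second, Cauchy–Schwarz gives $\|A^\dagger\phi\|^2\le4g^2\sum_S\sum_{k\in S}\|c_k^\dagger\phi_S\|^2$. Up to a unitary on the other site, $c_k^\dagger\phi_S(u)$ is a sum of two Fourier transforms in $h_k$ of components of $O_S$. Plancherel's theorem then gives $\int_0^t\|A^\dagger\phi\|^2du\lesssim g^2\|O\|^2$. By Eq. (B1), the second integral is $\lesssim\gamma\|O\|$.

For the third, the definition of $\mathcal J$ gives $\|V\phi\|\le4\sqrt\varepsilon\,\|O\|/t$, and we use Eq. (B1) again.

Since $\gamma$ and $g$ are both at most $\sqrt{\varepsilon\gamma}$, the claim follows. Equation (B7) now yields

$$\|\Delta(t)\|\ge\|O\|-K\sqrt{\varepsilon\gamma}.\tag{B8}$$

It remains to compute $\|O\|$. The operator $Y_iX_j$ is a sum of four orthogonal eigenvectors of $\mathcal L_0$, with frequencies $\pm h_i\pm h_j$ and squared norms $1/4$. Hence

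$$\|O\|^2=\sum_{j\in\mathcal J}J_{ij}^2\iint_{[-\lambda_2,\lambda_2]^2}\frac{4\sin^2[(h-h')t/2]}{(h-h')^2}\,dh\,dh'=4\pi\lambda_2\,t\,[1-o(1)]\sum_{j\in\mathcal J}J_{ij}^2 .$$

The error $o(1)$ depends only on $t$ and $\delta$, and it vanishes as $t\to\infty$. In particular $\|O\|\lesssim\sqrt\gamma$. Combining this with Eqs. (B6) and (B8),

$$1-C_i(t)=\tfrac12\|\Delta(t)\|^2\ge2\pi t\big\{\lambda_2[1-o(1)]\,g_i^2-K'\sqrt\varepsilon\,g^2\big\},$$

where $K'$ depends only on $\delta$. Since $\lambda_2\ge1-\delta/2$ and $t\ge1/\varepsilon$, a sufficiently small $\varepsilon$ gives Eq. (6). ∎
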